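\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beats}{\succ}

\title{The probability that random balanced dice are transitive}
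\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Let $p_k$ be the limiting probability, as the number of faces grows, that the ``beats'' relation on $k$ random balanced dice is transitive. Cornacchia and Hązła showed that for four dice the probability exceeds $3/8$ by an unspecified constant, and Sah and Sawhney described the limiting tournament through the spectrum of an integral operator. We find this spectrum and obtain an exact formula for $p_4$, which evaluates to about $0.3935$. For large $k$ we prove that $\log(1/p_k)$ lies between $k\log^{7/3-o(1)}k$ and $\cO(k\log^3k)$, whereas in a quasirandom tournament it would be of order $k^2$. We also show that the entropy of the tournament on $k$ dice has order exactly $k^{5/3}$. The results hold in the continuous, balanced sequence and multiset models.
\end{abstract}

\section{Introduction}

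A \emph{die} with $n$ faces is a list $A=(a_1,\ldots,a_n)$ of real numbers. It \emph{beats} another die $B$, written $A\beats B$, if
\[
\sum_{i,j=1}^n\sgn(a_i-b_j)>0\;,
\]
that is, if $A$ is the favorite to show the higher number when both are rolled. This relation can have cycles. For instance, the dice
\[
A=(2,4,9)\;,\qquad B=(1,6,8)\;,\qquad C=(3,5,7)
\]
satisfy $A\beats B\beats C\beats A$.

Conrey, Gabbard, Grant, Liu and Morrison~\cite{CGG16} asked how frequent such cycles are among random dice with equal face-sums. Three models of \emph{random balanced dice} have been studied since. In the \emph{balanced sequence model} a die is a uniform element of $\{1,\ldots,n\}^n$ with face-sum $n(n+1)/2$. In the \emph{multiset model} it is uniform among the nondecreasing such sequences. In the \emph{continuous model} the faces are iid uniform in $[0,1]$, conditioned on the face-sum $n/2$.

It was conjectured in~\cite{CGG16} that all tournaments on $k$ dice become equally likely as $n\to\infty$, in other words that the dice tournament is quasirandom. Polymath~\cite{Pol22} proved this for $k=3$ in the balanced sequence model, but their simulations indicated that four dice are transitive with probability near $0.39$ instead of $3/8$. The failure of quasirandomness was established by Cornacchia and Hązła:

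\begin{theorem}[\cite{CH20}]\label{thm:ch}
There is $\eps>0$ such that, for all large $n$, four dice from the continuous model are transitive with probability greater than $3/8+\eps$.
\end{theorem}

They do not estimate $\eps$. (At the other extreme $n=3$, the probability was computed by Morrison~\cite{Mor23}.) Later, Sah and Sawhney found the limit of the whole tournament in the two discrete models. Let $\cA$ be the skew-symmetric integral operator on $L^2[-1,1]$ with kernel
\begin{equation}\label{eq:kernel}
f(x,y):=\frac{\sgn(x-y)}{4}-\frac{3(x-y)(1+xy)}{8}\;,
\end{equation}
and let $\pm\ii s_1,\pm\ii s_2,\ldots$ with $s_1\ge s_2\ge\cdots>0$ be its nonzero eigenvalues. By a \emph{Gaussian die} we mean a random complex sequence $X=(X(l))_{l\ge1}$ whose real and imaginary parts are all iid standard normal.

\begin{theorem}[\cite{SS24}]\label{thm:ss}
Fix $k$. In the balanced sequence and multiset models, the ``beats'' relation on $k$ independent dice converges in distribution, as $n\to\infty$, to the following tournament $T_k$. Take independent Gaussian dice $X_1,\ldots,X_k$ and let $i$ beat $j$ if $\sum_l s_l\Im\big(\overline{X_i(l)}X_j(l)\big)>0$.
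\end{theorem}

We will check that the continuous model has the same limit. Hence, in all three models, the probability that $k$ dice are transitive converges to
\[
p_k:=\Pr[T_k\text{ is transitive}]\;.
\]
Theorem~\ref{thm:ss} expresses $p_k$ as an infinite-dimensional Gaussian integral, but does not say how large it is. The only lower bound for general $k$ that we know of is $p_k>k!\,2^{-\binom k2}$ for $k\ge4$, which follows from Theorem~\ref{thm:ch} and a theorem of Coregliano and Razborov~\cite{CR17}. Our main result gives the exact constant in Theorem~\ref{thm:ch}, and shows that for many dice the quasirandom prediction is wrong even in the power of $k$ in the exponent.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $\xi$ be a positive random variable with $\Pr[\xi>x]=\dfrac{x^3}{3(x\cosh x-\sinh x)}$. Then,
\[
p_4=\frac14+\frac{3}{\pi^2}\Var[\log\xi]\;.
\]
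\item There are constants $c,C>0$ such that, for $k$ large enough,
\[
\exp\left(-Ck\log^3k\right)\le p_k\le\exp\left(-c\,\frac{k\log^{7/3}k}{(\log\log k)^{8/3}}\right)\;.
\]
\end{enumerate}
\end{theorem}

Numerical integration, which is not used in any proof, gives $\Var[\log\xi]\approx0.47216$ and $p_4\approx0.3935$, in agreement with the simulations.

The largest transitive subtournament of a uniformly random tournament on $N$ vertices has $\Theta(\log N)$ vertices. For dice it is larger than every power of $\log N$, though still smaller than every power of $N$:

\begin{corollary}\label{cor:subtournament}
With probability $1-o(1)$, the size of the largest transitive subtournament of $T_N$ is at least $\exp(c\log^{1/3}N)$ and at most $\exp(\log^{3/7+o(1)}N)$.
\end{corollary}

It is natural to compare a transitive outcome with an average one. Sah and Sawhney~\cite{SS24} showed that $T_k$ is concentrated on $2^{o(k^2)}$ tournaments, with a polynomial saving in the exponent. We find the order of its entropy.

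\begin{theorem}\label{thm:entropy}
The Shannon entropy of $T_k$ is $\Theta(k^{5/3})$.
\end{theorem}

Theorem~\ref{thm:main} does not determine the power of the logarithm in $\log(1/p_k)$, and we leave this open. Our guess is that it equals $3$. Up to constant factors, all of the gap comes from a deterministic statement, Lemma~\ref{lem:margin-upper}. That lemma is related to the approximate rank of the $N\times N$ greater-than matrix, where Alon, Lee, Shraibman and Vempala~\cite{ALSV13} left a similar gap between $\log^2N$ and $\log^3N$.

\paragraph{Proof strategy}
Although a closed form for $s_l$ was considered unlikely in~\cite{SS24}, the numbers $1/(2s_l)$ turn out to be the positive solutions of $\tan t=t$. As in~\cite{CH20}, the probability $p_4$ is governed by the correlation between two dice, that is, by the angle between two Gaussian vectors. The mean value property of holomorphic functions lets us compute the variance of this angle from the length of a single vector.

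For large $k$ we only use that $s_l=\Theta(1/l)$. Think of changing the distribution of each die at a cost of $D$ in relative entropy. This gives control over about $D$ coordinates, and the others add noise of size $D^{-1/2}$ to each comparison. To survive the noise in all pairs, the mean vectors of the dice have to beat each other with margin about $\sqrt{\log k/D}$. A random construction achieves margin $1/\log k$ once $D$ is a large multiple of $\log^3k$, which gives the lower bound. For the upper bound we prove that the margin is really necessary, and that it cannot be achieved when $D$ is small.

\paragraph{Organization}
Section~\ref{sec:outline} states the main lemmas and derives Theorem~\ref{thm:main} and Corollary~\ref{cor:subtournament} from them. The lemmas are proved in Sections~\ref{sec:gaussian}--\ref{sec:margin-upper}, and Theorem~\ref{thm:entropy} in Section~\ref{sec:entropy}.

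\paragraph{Notation}
Logarithms are natural and $[N]:=\{1,\ldots,N\}$. The letters $c,C$ denote positive absolute constants that may change from line to line, and the constants in $\cO,\Omega,\Theta$ are absolute too. In asymptotic statements $k$ and $N$ are assumed large enough. The law of a Gaussian die is $\gamma$. We treat the space $\ell^2$ of complex sequences as a real Hilbert space, with $\langle x,y\rangle=\sum_l\Re(\overline{x(l)}y(l))$. For a matrix, $\|\cdot\|_1$ is the sum of singular values and $\|\cdot\|_F$ is the Frobenius norm.

We write $\Ent$, $I$ and $\KL$ for entropy, mutual information and relative entropy. By data processing, for probability measures $\mu,\mu'$ and an event $E$,
\begin{equation}\label{eq:kl}
\mu(E)\log\frac1{\mu'(E)}\le\KL(\mu\|\mu')+1\;,\qquad\text{and}\qquad
1-\mu'(E)\le\KL(\mu\|\mu')\quad\text{if }\mu(E)=1\;.
\end{equation}

\section{Proof outline}\label{sec:outline}

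\subsection{Reduction to Gaussian dice}

Let $t_1<t_2<\cdots$ be the positive solutions of $\tan t=t$, so that $l\pi<t_l<(l+1/2)\pi$.

\begin{lemma}\label{lem:spectrum}
For every $l$ we have $s_l=1/(2t_l)$.
\end{lemma}

\begin{lemma}\label{lem:continuous}
Theorem~\ref{thm:ss} also holds in the continuous model.
\end{lemma}

Multiplying all $s_l$ by the same positive number does not change $T_k$. So from now on we work with
\begin{equation}\label{eq:H}
H(x,y):=\sum_{l\ge1}\sigma_l\Im\big(\overline{x(l)}y(l)\big)\;,\qquad\text{where}\qquad
\sigma_l:=\frac{\pi}{t_l}\in\left[\frac2{3l},\frac1l\right]\;.
\end{equation}
The series converges absolutely on $\ell^2\times\ell^2$. For independent Gaussian dice it converges almost surely and in $L^2$. We write $\sigma x$ for the sequence $(\sigma_lx(l))_l$, and note that $\EE\|\sigma X\|^2\le\pi^2/3$ for a Gaussian die $X$. If $y,y'$ are fixed and $\sigma y,\sigma y'\in\ell^2$, then $H(X,y)$ and $H(X,y')$ are jointly Gaussian and centered, with covariance $\langle\sigma y,\sigma y'\rangle$. Therefore, if $\theta\in[0,\pi]$ is the angle between $\sigma y$ and $\sigma y'$,
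\begin{equation}\label{eq:sheppard}
\Pr[H(X,y)>0,\ H(X,y')>0]=\frac{\pi-\theta}{2\pi}\;,\qquad
\Pr[H(X,y)H(X,y')<0]=\frac\theta\pi\;.
\end{equation}
We call $x_1,\ldots,x_k$ \emph{ordered} if $H(x_i,x_j)>0$ for all $i<j$. By symmetry, $k$ independent Gaussian dice are ordered with probability $p_k/k!$.

\subsection{Four dice}

The formula for $p_4$ comes from the following identity.

\begin{lemma}\label{lem:angle}
Let $X,Y$ be independent Gaussian dice and $\theta$ the angle between $\sigma X$ and $\sigma Y$. Then,
\[
\EE(\theta-\pi/2)^2=2\Var\big[\log\|\sigma X\|\big]\;.
\]
\end{lemma}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:main}]
We start with the reduction used in~\cite{CH20}. A tournament on four vertices is transitive if and only if some two vertices both beat the other two, and such a pair is unique. Conditioning on the two losers and using~\eqref{eq:sheppard}, $\EE\theta=\pi/2$ and Lemma~\ref{lem:angle},
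\begin{equation}\label{eq:p4}
p_4=6\EE\left(\frac{\pi-\theta}{2\pi}\right)^2=\frac38+\frac3{\pi^2}\Var\big[\log\|\sigma X\|\big]\;.
\end{equation}
Let $Q:=\|\sigma X\|^2/(2\pi^2)=\sum_lE_l/t_l^2$, where $E_l:=|X(l)|^2/2$ are iid exponential with mean one. The product formula for the Bessel function $J_{3/2}$~\cite[\S15.41]{Wat44} reads $3(\sin t-t\cos t)/t^3=\prod_l(1-t^2/t_l^2)$. Substituting $t=\ii x$ and taking another independent exponential $E_0$ with mean one,
\[
\Pr\left[\sqrt{E_0/Q}>x\right]=\EE e^{-x^2Q}=\prod_l\left(1+\frac{x^2}{t_l^2}\right)^{-1}=\frac{x^3}{3(x\cosh x-\sinh x)}\;.
\]
So we can take $\xi=\sqrt{E_0/Q}$. Since $\Var[\log E_0]=\pi^2/6$, we get $\Var[\log\xi]=\pi^2/24+\Var[\log\|\sigma X\|]$, and it remains to substitute into~\eqref{eq:p4}.
\end{proof}

\subsection{Many dice}

The lower bound on $p_k$ is obtained by a change of measure.

\begin{lemma}\label{lem:planting}
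There are probability measures $\mu_1,\ldots,\mu_k$ with $\dd\mu_i/\dd\gamma\le\exp(C\log^3k)$ such that independent samples $X_i\sim\mu_i$ are ordered with probability at least $1-2/k$.
\end{lemma}

Let us define $D_k$ by $p_k/k!=\exp(-kD_k)$. Lemma~\ref{lem:planting} gives $p_k/k!\ge(1-2/k)\exp(-Ck\log^3k)$. Together with $p_k\le1$, this shows
\begin{equation}\label{eq:Dk}
\tfrac12\log k\le D_k\le C\log^3k\;.
\end{equation}

The upper bound on $p_k$ takes three steps. First, we pass from dice conditioned on being ordered to independent dice.

\begin{lemma}\label{lem:independent}
There are $N\ge k^{1/6}$ probability measures $\mu_1,\ldots,\mu_N$ such that $\KL(\mu_i\|\gamma)\le18D_k$ for every $i$ and $(\mu_i\otimes\mu_j)(H\le0)\le k^{-1/3}$ for all $i<j$.
\end{lemma}

Second, if one distribution nearly always beats another, then its mean wins with a margin.

\begin{lemma}\label{lem:margin-lower}
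Let $1\le\lambda\le D$. Assume that $\KL(\mu\|\gamma),\KL(\mu'\|\gamma)\le D$ and $(\mu\otimes\mu')(H\le0)\le e^{-\lambda}$. Then the coordinatewise means $z,z'$ of $\mu,\mu'$ satisfy $\|z\|^2,\|z'\|^2\le2D$ and
\[
H(z,z')\ge c\sqrt{\lambda/D}-CDe^{-\lambda/8}\;.
\]
\end{lemma}

Third, many vectors that are ordered with a margin cannot all be short.

\begin{lemma}\label{lem:margin-upper}
If $z_1,\ldots,z_N\in\ell^2$ satisfy $H(z_i,z_j)\ge1$ for all $i<j$, then
\[
\max_i\|z_i\|^2\ge c\,\frac{\log^3N}{(\log\log N)^4}\;.
\]
\end{lemma}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:main}]
The lower bound is contained in~\eqref{eq:Dk}. For the upper bound, let $z_i$ be the means of the measures from Lemma~\ref{lem:independent}. Apply Lemma~\ref{lem:margin-lower} with $D=18D_k$ and $\lambda=\frac13\log k$. By~\eqref{eq:Dk} the error term is negligible, so $\|z_i\|^2\le36D_k$ and $H(z_i,z_j)\ge c\sqrt{\log k/D_k}$ for $i<j$. After rescaling, Lemma~\ref{lem:margin-upper} gives
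\[
\frac{D_k^{3/2}}{\sqrt{\log k}}\ge c\,\frac{\log^3k}{(\log\log k)^4}\;,\qquad\text{that is,}\qquad
D_k\ge c\,\frac{\log^{7/3}k}{(\log\log k)^{8/3}}\;.
\]
We conclude by $p_k\le\exp(-k(D_k-\log k))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subtournament}]
The expected number of transitive $k$-element subsets is at most $N^kp_k$. This is $o(1)$ once $\log k\ge C\log^{3/7}N(\log\log N)^{8/7}$.

In the other direction, take $k=\lceil\exp(c\log^{1/3}N)\rceil$ with $c$ so small that the densities in Lemma~\ref{lem:planting} are at most $\sqrt N$. Form $k$ disjoint groups of $\lfloor N/k\rfloor$ Gaussian dice, and independently accept each die $x$ of the $i$-th group with probability $N^{-1/2}\frac{\dd\mu_i}{\dd\gamma}(x)$. Every die is accepted with overall probability $N^{-1/2}$, so with probability $1-o(1)$ all groups contain an accepted die. Given this, the first accepted dice of the groups are independent with laws $\mu_1,\ldots,\mu_k$. Hence they are ordered with probability $1-o(1)$.
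\end{proof}

\section{Gaussian dice}\label{sec:gaussian}

\subsection{Proof of Lemma~\ref{lem:spectrum}}

Direct integration of~\eqref{eq:kernel} shows that $\cA$ annihilates the functions $1$ and $x$. By skew-symmetry its range is orthogonal to both. Moreover, if $\phi\perp1,x$, then
\begin{equation}\label{eq:Aphi}
\cA\phi(x)=\frac12\int_{-1}^x\phi(y)\,\dd y+\frac{3x}8\int_{-1}^1y^2\phi(y)\,\dd y\;.
\end{equation}
Suppose that $\phi\ne0$ and $\cA\phi=\phi/(2\ii t)$ for a real $t\ne0$. Then $\phi\perp1,x$, and differentiating~\eqref{eq:Aphi} shows that $\phi'-\ii t\phi$ is constant. Since $\phi\perp1$, the function $\phi$ is a multiple of $\phi_t(x):=e^{\ii tx}-(\sin t)/t$. The condition $\phi_t\perp x$ says that $\sin t=t\cos t$.

Conversely, for such $t$ the function $\cA\phi_t-\phi_t/(2\ii t)$ is affine by~\eqref{eq:Aphi} and orthogonal to $1$ and $x$, so it vanishes. Thus the nonzero eigenvalues are $\pm\ii/(2t_l)$, and they are simple.\qed

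\subsection{Proof of Lemma~\ref{lem:continuous}}

Rescale the faces to $[-1,1]$, so that the face-sums are zero. In this proof, $L^2$ norms of functions refer to the uniform probability measure. For balanced dice we have $\sum_{i,j}(a_i-b_j)(1+a_ib_j)=0$, so $A\beats B$ if and only if $\frac1n\sum_{i,j}f(a_i,b_j)>0$. By the spectral theorem, there are real orthonormal functions $\phi_1,\psi_1,\phi_2,\psi_2,\ldots$, all orthogonal to $1$ and $x$, and a constant $c_0>0$ such that
\begin{equation}\label{eq:expansion}
f(x,y)=c_0\sum_l\sigma_l\big(\phi_l(x)\psi_l(y)-\psi_l(x)\phi_l(y)\big)\qquad\text{in }L^2\;.
\end{equation}

Let $g_m$ be the density of a sum of $m$ iid uniform faces. The joint law of any $m<n$ faces of a balanced die has density $g_{n-m}(s)/g_n(0)$ with respect to the iid law, where $s$ is their sum. The local limit theorem for densities~\cite[Chapter~VII]{Pet75} states that $\sqrt m\,g_m(s)=\sqrt{3/(2\pi)}\,e^{-3s^2/(2m)}+o(1)$ uniformly in $s$. So, for large $n$, the relative density is at most $2$ if $m\le\lceil n/2\rceil$. If instead $m=\lfloor(1-\delta)n\rfloor$ for a fixed $0<\delta<1/2$, it equals $\delta^{-1/2}e^{-3s^2/(2\delta n)}+o(1)$ uniformly in $s$.

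Take a real $\phi\perp1,x$ of norm one and $m=\lfloor(1-\delta)n\rfloor$. For iid faces, $n^{-1/2}\sum_{i\le m}\phi(a_i)$ and $s/\sqrt n$ converge jointly to independent Gaussians. Since the relative density converges uniformly to a bounded continuous function of $s/\sqrt n$, the first variable converges to $\mathcal N(0,1-\delta)$ also for a balanced die. The contribution of the other $n-m$ faces has second moment at most $2\delta+o(1)$. Letting $\delta\to0$, we see that $n^{-1/2}\sum_{i\le n}\phi(a_i)$ converges to $\mathcal N(0,1)$. By the Cram\'er--Wold theorem, any finitely many of the normalized sums of $\phi_l$ and $\psi_l$ converge jointly to iid standard normals.

Finally, let $R$ be a tail of the series~\eqref{eq:expansion}. It has mean zero in each variable. Splitting each of the two dice into halves and using the density bound $2$, we get $\EE\big(\frac1n\sum_{i,j}R(a_i,b_j)\big)^2=\cO(\|R\|_2^2)$ for large $n$. Hence the normalized sums of $f$ over all pairs of dice converge jointly to $(c_0H(X_i,X_j))_{i<j}$. These limits are almost surely nonzero, so the signs converge as well.\qed

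\subsection{Proof of Lemma~\ref{lem:angle}}

Almost surely $Z:=\sigma X$ and $W:=\sigma Y$ span a real plane. Identify it isometrically with $\mathbb C$ in such a way that $W/Z=e^{\ii\theta}\|W\|/\|Z\|$, and let
\[
\zeta:=\frac{W-\ii Z}{W+\ii Z}\;.
\]
This is a point of the open unit disc. For every $\alpha$, the pair $(Z\cos\alpha+W\sin\alpha,\ W\cos\alpha-Z\sin\alpha)$ has the same law and the same orientation as $(Z,W)$, and it corresponds to the point $e^{-2\ii\alpha}\zeta$. So the law of $\zeta$ is invariant under rotations. The function
\[
h(\zeta):=\log\frac{1+\zeta}{1-\zeta}=\log\frac{W}{\ii Z}=\log\frac{\|W\|}{\|Z\|}+\ii\left(\theta-\frac\pi2\right)
\]
is holomorphic in the disc and vanishes at zero. Also $\EE|h(\zeta)|^2<\infty$, because $\|Z\|\ge\sigma_1|X(1)|$ and $\EE\|Z\|^2<\infty$. By the mean value property on each circle, $\EE h(\zeta)^2=0$. Taking the real part,
\[
\EE(\theta-\pi/2)^2=\EE\big(\log\|W\|-\log\|Z\|\big)^2=2\Var\big[\log\|Z\|\big]\;,
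\]
as claimed.\qed

\section{Planting an order}\label{sec:planting}

In this section we prove Lemma~\ref{lem:planting}. The mean vectors will be a random projection of the familiar binary tree representation of the greater-than matrix (cf.~\cite{ALSV13}). We also shrink the first coordinates in order to reduce the noise. We use Bernstein's inequality~\cite[Theorem~2.8.1]{Ver18}: a sum of independent random variables with subexponential norms $K_l$ deviates from its mean by at least $t$ with probability at most $2\exp\big(-c\min(t^2/\sum_lK_l^2,\ t/\max_lK_l)\big)$.

Let $h:=\lceil\log_2k\rceil$ and $M:=C_0h^3$ for a large integer constant $C_0$. Choose strings $w^1<\cdots<w^k$ in $\{0,1\}^h$, in lexicographic order. For each binary string $w$ of length less than $h$, let $g_w$ be an independent Gaussian die with all coordinates outside $(M,2M]$ replaced by zeros. With further independent Gaussian dice $G_1,\ldots,G_k$, let
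\[
z_i:=\frac1{\sqrt h}\sum_{r=1}^h\ii^{w^i_r}\,g_{w^i_1\ldots w^i_{r-1}}\;,\qquad
X_i(l):=z_i(l)+\sqrt{v_l}\,G_i(l)\;,\qquad v_l:=\min(1,l/M)\;.
\]
On $(M,2M]$, each $z_i$ is distributed like a Gaussian die.

Let $i<j$, and let $r$ be the first position where $w^i$ and $w^j$ differ, so $w^i_r=0$ and $w^j_r=1$. For $M<l\le2M$ we have $\EE\overline{z_i(l)}z_j(l)=\frac2h(r-1+\ii)$. By~\eqref{eq:H},
\[
\EE H(X_i,X_j)=\frac2h\sum_{M<l\le2M}\sigma_l\ge\frac2{3h}\;.
\]
The terms of the series $H(X_i,X_j)$ are independent. The $l$-th one is a difference of two products of centered Gaussians and has subexponential norm $\cO(\sigma_lv_l)=\cO(1/\max(l,M))$. Hence
\[
\Pr[H(X_i,X_j)\le0]\le2\exp(-cM/h^2)\le k^{-4}
\]
if $C_0$ is large enough. Furthermore, $\Pr[\|z_i\|^2>4M]\le e^{-cM}$. By the union bound and Markov's inequality, we can fix $z_1,\ldots,z_k$ so that $\|z_i\|^2\le4M$ for all $i$, and so that $X_1,\ldots,X_k$, which are now independent, are ordered with probability at least $1-1/k$.

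The density of $X_i$ with respect to $\gamma$ at a point $x$ is at most
\[
e^{\langle z_i,x\rangle}\prod_{l\le M}\frac1{v_l}=e^{\langle z_i,x\rangle}\frac{M^M}{M!}\le e^{\langle z_i,x\rangle+M}\;.
\]
The variable $\langle z_i,X_i\rangle$ is Gaussian with mean and variance $\|z_i\|^2$, so it exceeds $8M$ with probability at most $e^{-2M}$. Let $\mu_i$ be the law of $X_i$ conditioned on $\langle z_i,X_i\rangle\le8M$. Then $\dd\mu_i/\dd\gamma\le2e^{9M}$, and independent samples from these measures are ordered with probability at least $1-1/k-ke^{-2M}\ge1-2/k$.\qed

\section{From an order to a margin}\label{sec:margin-lower}

\subsection{Proof of Lemma~\ref{lem:independent}}

We remove the dependence between dice by revealing some of them. This idea is known as pinning or correlation rounding~\cite{Mon08,RT12}.

Let $D:=D_k$, $b:=\lfloor k^{1/5}\rfloor$ and $m:=\lfloor k/(2b)\rfloor$, so that $bm\ge k/3$. Sample $k$ Gaussian dice conditioned on being ordered. Cut the first $2bm$ of them into $b$ consecutive blocks of length $2m$, and shuffle each block uniformly and independently. Let $X_{i,t}$ be the $t$-th die of the $i$-th block. The joint law of these dice has density at most $e^{kD}$ with respect to $\gamma^{\otimes2bm}$, and it is invariant under permutations within any block. Moreover, $H(X_{i,t},X_{j,t})>0$ whenever $i<j$.

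Let $\cF_t$ be generated by all $X_{i,s}$ with $s<t$, and let $\mu_{i,t}$ be the conditional law of $X_{i,t}$ given $\cF_t$. Put $a_{i,t}:=\EE\KL(\mu_{i,t}\|\gamma)$ and $a_t:=\sum_ia_{i,t}$. By the chain rule and superadditivity of relative entropy with respect to a product measure, $\sum_ta_t\le kD$.

Given $\cF_t$, the die $X_{i,t+1}$ also has law $\mu_{i,t}$. Therefore, for $i<j$ and $t<2m$,
\begin{align*}
a_{i,t+1}-a_{i,t}&=I(X_{i,t+1};\cF_{t+1}\mid\cF_t)\ge I(X_{i,t+1};X_{j,t}\mid\cF_t)\\
&=I(X_{i,t};X_{j,t}\mid\cF_t)\ge\EE\big[(\mu_{i,t}\otimes\mu_{j,t})(H\le0)\big]\;,
\end{align*}
where we swapped $X_{i,t}$ with $X_{i,t+1}$ and then used the second part of~\eqref{eq:kl}. The first equality holds for every $i$, so $a_t$ is nondecreasing and $a_{m+1}\le kD/m\le3bD$. Hence some $t\le m$ has $a_t\le3bD$ and $a_{t+1}-a_t\le3bD/m$. For this $t$,
\[
\EE\sum_{i<j}(\mu_{i,t}\otimes\mu_{j,t})(H\le0)\le\frac{3b^2D}m\le9Dk^{-2/5}\;.
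\]
By Markov's inequality, there is an outcome for which this sum is at most $27Dk^{-2/5}$ and at the same time $\sum_i\KL(\mu_{i,t}\|\gamma)\le9bD$. By~\eqref{eq:Dk} we have $27Dk^{-2/5}\le k^{-1/3}$. At least $b/2\ge k^{1/6}$ of the measures $\mu_{i,t}$ have relative entropy at most $18D$, and we keep those.\qed

\subsection{Proof of Lemma~\ref{lem:margin-lower}}

We introduce a small correlation between the two dice. It lowers the expectation of $H$, but is too weak to make the event $H\le0$ likely. A similar comparison of independent and slightly correlated Gaussians underlies the work of Chakrabarti and Regev~\cite{CR12} on the gap Hamming problem.

We need Talagrand's transportation inequality in its triangular form~\cite{Tal96,BKM05}. It states that, for a Gaussian die $G$, one can write a sample from $\mu$ as $X=G+\Delta$, where $\Delta(l)$ is a function of $G(1),\ldots,G(l)$ and $\EE\|\Delta\|^2\le2\KL(\mu\|\gamma)$. Write a sample from $\mu'$ as $X'=G'+\Delta'$ in the same way. Since $z=\EE\Delta$ and $z'=\EE\Delta'$, the bounds on the norms follow.

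Let $M:=\lceil400D\rceil$, $J:=\{M+1,\ldots,2M\}$ and $\eta:=\sqrt{\lambda/(32M)}\le1/6$. We compare two couplings of $G$ and $G'$. Under $P_0$ they are independent. Under $P_\eta$ we let
\[
G'(l)=-\ii\eta\,G(l)+\sqrt{1-\eta^2}\,G''(l)\quad\text{for }l\in J\;,\qquad G'(l)=G''(l)\quad\text{for }l\notin J\;,
\]
where $G''$ is a Gaussian die independent of $G$. Thus there are $2M$ pairs of real coordinates with correlation $\pm\eta$. For $\Lambda:=\dd P_\eta/\dd P_0$, a Gaussian integral gives
\begin{equation}\label{eq:Lambda}
\EE_0\Lambda^4=(1-\eta^2)^{-3M}(1-9\eta^2)^{-M}\le e^{16M\eta^2}=e^{\lambda/2}\;.
\end{equation}

Expand $H(X,X')=H(G,G')+H(\Delta,G')+H(G,\Delta')+H(\Delta,\Delta')$. Under $P_0$ the first series has orthogonal terms. The other three converge absolutely, with sums of absolute values at most $\|\Delta\|\|\sigma G'\|$, $\|\sigma G\|\|\Delta'\|$ and $\|\Delta\|\|\Delta'\|$. So the series $H(X,X')$ converges in $L^2(P_0)$ and has norm $\cO(D)$ there. By~\eqref{eq:Lambda} it also converges in $L^1(P_\eta)$, and by H\"older's inequality
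\begin{equation}\label{eq:eta-lower}
\EE_\eta H(X,X')\ge-\|\Lambda\|_{L^4(P_0)}\,\|H(X,X')\|_{L^2(P_0)}\,P_0[H(X,X')\le0]^{1/4}\ge-CDe^{-\lambda/8}\;.
\end{equation}

We now bound the same expectation from above, term by term. Let $G_J$ be $G$ with the coordinates outside $J$ set to zero. We can write
\[
\EE[X\mid G_J]=z+G_J+F\;,\qquad\EE[X'\mid G'_J]=z'+G'_J+F'\;,
\]
where $F,F'$ are centered and $\EE\|F\|^2,\EE\|F'\|^2\le2D$. By triangularity, $F(l)=F'(l)=0$ for $l\le M$. The coordinates of $G$ and $G'$ outside $J$ are independent of each other and of $(G_J,G'_J)$, so
\[
\EE_\eta H(X,X')=H(z,z')+\EE_\eta H(G_J+F,G'_J+F')\;.
\]
The main contribution to the last term is $\EE_\eta H(G_J,G'_J)=-2\eta\sum_{l\in J}\sigma_l\le-2\eta/3$. For the rest, expansion in Hermite polynomials shows that $|\EE_\eta\phi\phi'|\le\eta\|\phi\|_2\|\phi'\|_2$ for centered real functions $\phi$ of $G_J$ and $\phi'$ of $G'_J$. Only the coordinates $l>M$ contribute, and there $\sigma_l\le1/M$. So, by Cauchy--Schwarz,
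\[
\EE_\eta H(X,X')\le H(z,z')-\frac{2\eta}3+\frac\eta M\left(2\sqrt{2M\cdot2D}+2D\right)\le H(z,z')-\frac\eta3\;.
\]
Comparing with~\eqref{eq:eta-lower} finishes the proof.\qed

\section{Bounding the margin}\label{sec:margin-upper}

This section proves Lemma~\ref{lem:margin-upper}. Let $L:=\log N$, $\Phi:=\max_i\|z_i\|^2$ and $S_{ij}:=H(z_i,z_j)$. We may assume $\Phi\le L^3$. Deleting the coordinates $l>2L^3$ then changes each $S_{ij}$ by at most $1/2$. After doing this and multiplying the vectors by $\sqrt2$, it suffices to treat the case where $\Phi\le2L^3$ and the vectors have at most $d:=\lfloor4L^3\rfloor$ real coordinates.

A \emph{factorization of size $\nu$} on a set $P\subseteq[N]$ consists of vectors $u_i,v_i\in\mathbb R^d$ such that
\[
S_{ij}=\langle u_i,v_j\rangle\qquad\text{and}\qquad\|u_i\|^2+\|v_i\|^2\le\nu\qquad\text{for all }i,j\in P\;.
\]
For example, $u_i=\ii\sigma z_i$ and $v_i=z_i$ form a factorization of size $2\Phi$ on $[N]$. For probability vectors $\rho,\rho'$, let $S(\rho,\rho'):=\sum_{i,j}\rho_i\rho'_jS_{ij}$, and let $S^{\rho,\rho'}$ be the matrix with entries $\sqrt{\rho_i\rho'_j}\,S_{ij}$.

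The plan is to find weights for which $\|S^{\rho,\rho'}\|_1$ is of order $\nu$, while almost all of it comes from singular values smaller than $\nu/L^{2-o(1)}$. This forces the vectors $z_i$ to use about $L^2$ coordinates, which is costly because $\sigma_l\le1/l$.

\subsection{Tools}

The first tool is the classical use of Hilbert's inequality for triangular matrices, see Kwapień and Pełczyński~\cite{KP70} and Srinivasan and Yehudayoff~\cite{SY23}.

\begin{claim}\label{cl:hilbert}
Let $m\ge2$, and let vectors $u_1,v_1,\ldots,u_m,v_m$ have squared norms at most $\nu$. If the matrix $(\langle u_a,v_b\rangle)_{a,b}$ is skew-symmetric, then $\min_{a<b}\langle u_a,v_b\rangle\le C\nu/\log m$.
\end{claim}
\begin{proof}
Hilbert's inequality says that the matrix with entries $1/(b-a)$ off the diagonal and zeros on it has operator norm at most $\pi$. So $2\sum_{a<b}\langle u_a,v_b\rangle/(b-a)\le\pi m\nu$, while $\sum_{a<b}1/(b-a)=\Omega(m\log m)$.
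\end{proof}

We also use two standard facts about positive semidefinite matrices $U,V$. The Powers--St\o rmer inequality~\cite{PS70} states that $\|U^{1/2}-V^{1/2}\|_F^2\le\|U-V\|_1$. The quantum Pinsker inequality~\cite{OP93} states that, if $\tr U=\tr V=1$ and the range of $U$ is contained in that of $V$, then $\|U-V\|_1^2\le2\tr U(\log U-\log V)$.

\subsection{Making the trace norm stable}

Let us fix the parameters
\[
B:=\frac L{40\log L}\;,\qquad\kappa:=\frac{4\log L}B\;,\qquad K:=\frac{2^{-21}}\kappa=\Theta\left(\frac L{\log^2L}\right)\;,
\]
and write $\mathsf u_P$ for the uniform distribution on $P$.

\begin{claim}\label{cl:stable}
Given a factorization of size $\nu$ on $P$, there is a probability vector $\mu$ on $P$ with $\KL(\mu\|\mathsf u_P)\le B$ such that
\[
\|S^{\rho,\rho'}\|_1\ge\|S^{\mu,\mu}\|_1-\nu/16\qquad\text{whenever}\quad\KL(\rho\|\mu),\KL(\rho'\|\mu)\le K\;.
\]
\end{claim}
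\begin{proof}
Extend $(u_i,v_i)/\sqrt\nu$ by one coordinate to a unit vector $w_i\in\mathbb R^{2d+1}$, and let $\Sigma_\rho:=\sum_i\rho_iw_iw_i^T$. Choose $\mu$ to minimize
\[
\Psi(\rho):=-\tr\Sigma_\rho\log\Sigma_\rho+\kappa\KL(\rho\|\mathsf u_P)\;.
\]
The first term lies between $0$ and $\log(2d+1)\le4\log L$. Comparing with $\rho=\mathsf u_P$ therefore gives $\KL(\mu\|\mathsf u_P)\le B$.

Consider only $\rho$ supported inside the support of $\mu$, and restrict all matrices to the range of $\Sigma_\mu$. Then $\Psi$ is differentiable at $\mu$, and minimality implies that $-\langle w_i,(\log\Sigma_\mu)w_i\rangle+\kappa\log\mu_i$ is constant on the support of $\mu$. Its averages under $\rho$ and $\mu$ are thus equal, which yields
\[
0\le\Psi(\rho)-\Psi(\mu)=\kappa\KL(\rho\|\mu)-\tr\Sigma_\rho(\log\Sigma_\rho-\log\Sigma_\mu)\;.
\]
By the quantum Pinsker inequality, $\KL(\rho\|\mu)\le K$ implies $\|\Sigma_\rho-\Sigma_\mu\|_1\le\sqrt{2\kappa K}=2^{-10}$.

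The matrices $U_\rho:=\sum_i\rho_iu_iu_i^T$ and $V_\rho:=\sum_i\rho_iv_iv_i^T$ are diagonal blocks of $\nu\Sigma_\rho$. By the Powers--St\o rmer inequality, both $\|U_\rho^{1/2}-U_\mu^{1/2}\|_F$ and $\|V_{\rho'}^{1/2}-V_\mu^{1/2}\|_F$ are at most $\sqrt\nu/32$. All these square roots have Frobenius norm at most $\sqrt\nu$, so
\[
\big\|U_\rho^{1/2}V_{\rho'}^{1/2}-U_\mu^{1/2}V_\mu^{1/2}\big\|_1\le\nu/16\;.
\]
Finally, by polar decomposition, $\|S^{\rho,\rho'}\|_1=\|U_\rho^{1/2}V_{\rho'}^{1/2}\|_1$ for all $\rho,\rho'$.
\end{proof}

\begin{claim}\label{cl:regular}
There are a set $P$ with $|P|\ge\sqrt N$, a factorization of some size $\nu$ on $P$, and a probability vector $\mu$ with $\KL(\mu\|\mathsf u_P)\le B$, such that
\[
\|S^{\rho,\rho'}\|_1\ge\nu/16\qquad\text{whenever}\quad\KL(\rho\|\mu),\KL(\rho'\|\mu)\le K\;.
\]
\end{claim}
\begin{proof}
Start with $P=[N]$ and $\nu=2\Phi$, and take $\mu$ from Claim~\ref{cl:stable}. If $\|S^{\mu,\mu}\|_1\ge\nu/8$, we are done. Otherwise, the singular value decomposition of $S^{\mu,\mu}$ gives vectors $u'_i,v'_i\in\mathbb R^d$ with $S_{ij}=\langle u'_i,v'_j\rangle$ on the support of $\mu$ and
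\[
\sum_i\mu_i\big(\|u'_i\|^2+\|v'_i\|^2\big)=2\|S^{\mu,\mu}\|_1<\nu/4\;.
\]
By Markov's inequality, they form a factorization of size $\nu/2$ on a set $P'$ with $\mu(P')\ge1/2$. By~\eqref{eq:kl}, $|P'|\ge e^{-2B-2}|P|\ge e^{-3B}|P|$. We repeat the argument with $P'$ and $\nu/2$.

During the first $5\log L$ rounds the set has at least $Ne^{-15B\log L}\ge\sqrt N$ elements. The initial size is at most $4L^3$, and every factorization on two or more points has size at least $1$. So the process stops within those rounds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:margin-upper}}

Take $P$, $\nu$ and $\mu$ from Claim~\ref{cl:regular}. Claim~\ref{cl:hilbert} applied to all of $P$ gives
\begin{equation}\label{eq:nu}
\nu=\Omega(L)\;.
\end{equation}

\paragraph{Step 1: a positive block with a small average}
At most $N^{1/4}$ points have $\mu_i>N^{-1/4}$. By~\eqref{eq:kl}, their total mass is at most $4(B+1)/L\le1/2$. Let $m:=\lfloor e^{K/4}/4\rfloor$, and note that $N^{-1/4}\le1/(4m)$. Going through the other points of the support from left to right, we can form sets $I_1<\cdots<I_m$ with $1/(4m)\le\mu(I_a)\le1/(2m)$. The conditional distributions $\mu^a:=\mu(\cdot\mid I_a)$ satisfy $\KL(\mu^a\|\mu)\le K/4$. Applying Claim~\ref{cl:hilbert} to the averages of $u_i$ and $v_i$ under these distributions, we find $a<b$ with
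\[
S(\mu^a,\mu^b)\le\beta:=C\nu/K\;.
\]

\paragraph{Step 2: small singular values}
We now lower the average further, in the spirit of the density decrement arguments for low-rank matrices~\cite{ST23}. Let $\delta:=2\beta/K$, and let probability vectors $\rho$ on $I_a$ and $\rho'$ on $I_b$ minimize
\[
S(\rho,\rho')+\delta\big(\KL(\rho\|\mu)+\KL(\rho'\|\mu)\big)\;.
\]
The minimum is at most $\beta+\delta K/2=2\beta$. Since $S$ is positive on $I_a\times I_b$, it follows that $S(\rho,\rho')\le2\beta$ and that both relative entropies are at most $K$. Hence $R:=S^{\rho,\rho'}$ satisfies $\|R\|_1\ge\nu/16$.

Let $\phi$ and $\psi$ have mean zero and variance one under $\rho$ and $\rho'$ respectively. Perturb the minimizer to $\rho_i(1+t\phi_i)$ and $\rho'_j(1\pm t\psi_j)$. The coefficient of $t^2$ in the objective is nonnegative, that is,
\[
\pm\sum_{i,j}\rho_i\rho'_j\phi_i\psi_jS_{ij}+\delta\ge0\;.
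\]
In other words, $R_0:=\Pi R\Pi'$ has operator norm at most $\delta$, where $\Pi$ and $\Pi'$ project onto the orthogonal complements of the vectors $\sqrt\rho$ and $\sqrt{\rho'}$.

The difference $R-R_0=(\mathrm{Id}-\Pi)R+\Pi R(\mathrm{Id}-\Pi')$ is a sum of two matrices of rank at most one. Since $0\le S_{ij}\le\nu$ on $I_a\times I_b$,
\[
\|R-R_0\|_1\le2\|R\|_F\le2\sqrt{2\beta\nu}=\cO(\nu/\sqrt K)\;.
\]
Consequently, $\|R_0\|_1\ge\nu/32$.

\paragraph{Step 3: conclusion}
Split the series~\eqref{eq:H} after the $r$-th term. This writes $R$, and so also $R_0$, as the sum of a matrix of rank at most $2r$ and a matrix of trace norm at most $\sigma_{r+1}\Phi\le\Phi/r$. Therefore the singular values of $R_0$ other than the $2r$ largest sum to at most $\Phi/r$, and
\[
\frac\nu{32}\le\|R_0\|_1\le2r\delta+\frac\Phi r\;.
\]
Choosing $r:=\lfloor\nu/(128\delta)\rfloor=\Theta(K^2)$ and using~\eqref{eq:nu}, we obtain $\Phi\ge r\nu/64=\Omega(K^2L)=\Omega(L^3/\log^4L)$.\qed

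\section{Bounding the entropy}\label{sec:entropy}

This section proves Theorem~\ref{thm:entropy}.

\subsection{Upper bound}

We reveal a noisy version of each die, and then pay for the comparisons that remain in doubt. Let $D:=k^{2/3}$ and $v_l:=l^2/(l^2+D^2)$. Write each Gaussian die as a sum $X=X'+X''$ of independent centered Gaussian sequences with independent real coordinates, of variances $1-v_l$ and $v_l$ respectively at position $l$. Then $I(X;X')=\sum_l\log(1+D^2/l^2)\le\pi D$. Hence, for two independent dice $X,Y$ decomposed in this way,
\begin{equation}\label{eq:ent-upper}
\Ent(T_k)\le\pi kD+k^2\Ent\big(\sgn H(X,Y)\mid X',Y'\big)\;.
\end{equation}

Given $X',Y'$, the variable $H(X,Y)$ has mean $H':=H(X',Y')$ and variance
\[
\tau^2:=\sum_l\sigma_l^2v_l\big(|X'(l)|^2+|Y'(l)|^2+2v_l\big)\;.
\]
Let $\tau_1^2$ be the same sum with the first term replaced by $4/D$. Since $\sigma_l^2v_l\le1/(l^2+D^2)$, we have $\EE\tau_1^2=\cO(1/D)$. Also, $\tau\le\tau_1$ unless $|X'(1)|^2$ or $|Y'(1)|^2$ exceeds $D$, which has probability $\cO(1/D)$.

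By Chebyshev's inequality, the signs of $H(X,Y)$ and $H'$ differ with conditional probability at most $(\tau/H')^2$. The binary entropy of $q$ is $\cO(q^{3/4})$. So the conditional entropy in~\eqref{eq:ent-upper} is at most
\[
\cO(1/D)+C\EE\min\big(1,|\tau_1/H'|^{3/2}\big)\;.
\]
Condition on all coordinates of $X',Y'$ other than $Y'(1)$. Then $\tau_1$ is fixed and $H'$ is Gaussian with standard deviation $\Omega(|X'(1)|)$. The expectation is therefore $\cO(\EE[\tau_1/|X'(1)|])$. This is $\cO(D^{-1/2})$, because $X'(1)$ is a two-dimensional Gaussian independent of $\tau_1$. Thus $\Ent(T_k)=\cO(kD+k^2D^{-1/2})=\cO(k^{5/3})$.

\subsection{Lower bound}

Let $Y,X_1,X_2,\ldots$ be independent Gaussian dice. The signs of $H(X_j,\cdot)$ for $j\le i$ partition the sequences into cells. Let $\mathcal C_i$ be the cell containing $Y$, and let
\[
h_i:=\Ent\big((\sgn H(X_j,Y))_{j\le i}\mid X_1,\ldots,X_i\big)=\EE\log\frac1{\gamma(\mathcal C_i)}\;.
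\]
Revealing the tournament one vertex at a time shows that $\Ent(T_k)\ge\sum_{i<k}h_i$.

Given $X_1,\ldots,X_i$ and $Y$, sample $\widetilde Y$ from $\gamma$ conditioned on $\mathcal C_i$. Unconditionally, $\widetilde Y$ is a Gaussian die. Let $\theta$ be the angle between $\sigma Y$ and $\sigma\widetilde Y$. The binary entropy of $q$ is at least $2q(1-q)$, so by the chain rule and~\eqref{eq:sheppard},
\begin{equation}\label{eq:increment}
h_{i+1}-h_i\ge\Pr\big[H(X_{i+1},Y)H(X_{i+1},\widetilde Y)<0\big]=\frac{\EE\theta}\pi\;.
\end{equation}

Let $M:=\lceil4h_i\rceil+1$. By Markov's inequality, each of the events $\gamma(\mathcal C_i)<e^{-M}$ and $\|\sigma\widetilde Y\|>4$ has probability at most $1/4$. Suppose that $\|\sigma\widetilde Y\|\le4$ and $\theta\le\eps/\sqrt M$. Then $\|\sigma(\widetilde Y-sY)\|\le4\eps/\sqrt M$ for some real $s$. By~\eqref{eq:H}, the vector of the first $M$ coordinates of $\widetilde Y$ lies within distance $6\eps\sqrt M$ of a line through the origin of $\mathbb R^{2M}$ determined by $Y$. For fixed $Y$, the set of such sequences has $\gamma$-measure
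\[
\Pr\big[\chi^2_{2M-1}\le36\eps^2M\big]\le(C\eps)^{2M-1}\le e^{-M}/4
\]
if $\eps$ is a small enough absolute constant. When $\gamma(\mathcal C_i)\ge e^{-M}$, the die $\widetilde Y$ falls into this set with conditional probability at most $1/4$.

Altogether, $\theta>\eps/\sqrt M$ with probability at least $1/4$, and~\eqref{eq:increment} gives $h_{i+1}-h_i\ge c/\sqrt{1+h_i}$. So $(1+h_i)^{3/2}$ grows by at least a constant at every step. Hence $1+h_i=\Omega(i^{2/3})$ and $\Ent(T_k)=\Omega(k^{5/3})$.\qed

\end{document}
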